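\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The norm of the Bessel conjugate operator]{The Norm of the Bessel Conjugate Operator on $L^p$ for $p\ge 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Bessel conjugate operator of Muckenhoupt and Stein has norm $\cot(\pi/2p)$ on $L^p$ for $2<p<3$ and every value of the parameter. Ba\~nuelos and Os\k{e}kowski proved this for $p\ge3$ and conjectured the analogous formula for all $1<p<\infty$. Their conjecture therefore holds for all $p\ge2$, and the norm of the Riesz vector on radial functions is determined in that range. The result follows from a criterion for Fourier multipliers given by Weyl functions of Dirac systems, which also covers power weights. The range $1<p<2$ of the conjecture remains open.
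\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the best constant in the theorem of M.~Riesz for the Bessel operator. Fix $\lambda>0$, put $d=2\lambda+1$, and let
\[
L_\lambda=-\frac{d^2}{dr^2}-\frac{2\lambda}{r}\frac{d}{dr}
\]
be the self-adjoint operator on $L^2(\R_+,r^{2\lambda}dr)$ diagonalized by the Hankel transform. The associated conjugate operator is
\[
\HH_\lambda=-\frac{d}{dr}\,L_\lambda^{-1/2}.
\]
It is an isometry of $L^2(\R_+,r^{2\lambda}dr)$. B.~Muckenhoupt and E.~M.~Stein \cite{MS} proved that it is bounded on $L^p(\R_+,r^{2\lambda}dr)$ for $1<p<\infty$. When $d$ is an integer, it describes the Riesz vector $\mathbf R=-\nabla(-\Delta)^{-1/2}$ on radial functions of $\R^d$:
\begin{equation}\label{radial}
\mathbf RF(x)=\frac{x}{|x|}\,\HH_\lambda f(|x|)\qquad\text{if } F(x)=f(|x|).
\end{equation}

By the theorem of S.~K.~Pichorides \cite{P}, the norm of the Hilbert transform on $L^p(\R)$ is
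\[
C_p=\cot\frac{\pi}{2p^*},\qquad p^*=\max\Big\{p,\frac p{p-1}\Big\}.
\]
T.~Iwaniec and G.~Martin \cite{IM} showed that each component of $\mathbf R$ has this same norm. The whole vector was conjectured to have norm $C_p$ as well, but this is false for every $d\ge2$ and $p\ne2$. That was found independently by R.~Ba\~nuelos and A.~Os\k{e}kowski \cite{BO2}, by K.~Domelevo and S.~Petermichl \cite{DP}, and by Y.~Huang (see \cite{BO2}).

Radial functions behave differently. Ba\~nuelos and Os\k{e}kowski \cite[Theorem 1.1]{BO} proved that $\HH_\lambda$ has norm $C_p$ for all $\lambda>0$ and $p\ge3$, and they conjectured that this holds for all $1<p<\infty$. For $2<p<3$ they obtained upper bounds that exceed $C_p$ by less than $0.9\%$. Their proof writes $\HH_\lambda$ as an average of Hilbert transforms, and they show that estimating those transforms separately cannot give $C_p$ below $p=3$ \cite[Proposition 2.5]{BO}. Our argument involves no averaging, and it gives the following result.

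\begin{theorem}\label{main}
Assume that $\lambda>0$ and that
\[
\frac32\le p\le3,\qquad -d<\beta\le d\Big(\frac p2-1\Big).
\]
Then, for all $f\in C_c^\infty(0,\infty)$,
\[
\|\HH_\lambda f\|_{L^p(\R_+,r^{2\lambda+\beta}dr)}\le C_p\,\|f\|_{L^p(\R_+,r^{2\lambda+\beta}dr)},
\]
and the constant $C_p$ is the best possible.
\end{theorem}

The value $\beta=0$ is admissible when $p\ge2$. Combining this with \eqref{radial}, and with \cite[Theorem 1.1]{BO} for $p>3$, we obtain the conjecture for all $p\ge2$.

\begin{corollary}\label{cor}
For every $\lambda>0$ and $2\le p<\infty$, the norm of $\HH_\lambda$ on $L^p(\R_+,r^{2\lambda}dr)$ is $\cot(\pi/2p)$. This is also the best constant in $\|\,|\mathbf RF|\,\|_p\le C\|F\|_p$ for radial functions on $\R^n$, $n\ge2$.
\end{corollary}

We do not settle the conjecture for $1<p<2$. For $3/2\le p<2$ we obtain the conjectured constant only for the negative powers $\beta$ allowed in Theorem~\ref{main}.

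Since $\HH_\lambda$ commutes with dilations, a power-weighted estimate for it is an estimate for a convolution on the multiplicative group $\R_+$. This reduction is standard; see, for instance, \cite{DDD}, where it is combined with Young's inequality to treat fractional integrals. Here the kernel is singular, so we work with its symbol, which turns out to be the Weyl function of a Dirac system. To state the criterion we need, let $Y>0$, $k\in\R$, and let $\mu\ge0$ be continuous on $[0,Y]$. For $\xi\in\R$ let $u(y;\xi)$, $v(y;\xi)$ solve
\begin{equation}\label{dirac}
u'=(k+i\xi-\mu)\,v,\qquad v'=-(k+i\xi+\mu)\,u,\qquad u(Y)=v(Y)=1 .
\end{equation}

\begin{theorem}\label{criterion}
Assume that
\begin{enumerate}
\item[(H1)] $k\le0$;
\item[(H2)] there is a $C^1$ function $\theta_0:[0,Y]\to[0,\pi/4]$ with $\theta_0'\ge-k-\mu\cos2\theta_0$.
\end{enumerate}
Then $u(0;\xi)$ never vanishes, and $m(\xi)=v(0;\xi)/u(0;\xi)$ is a Fourier multiplier on $L^p(\R)$ of norm at most $C_p$ for $3/2\le p\le3$.
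\end{theorem}

The proof rests on the method of superharmonic majorants of Pichorides \cite{P} and M.~Ess\'en \cite{E}. Our majorants consist of Pichorides' harmonic function and two pieces of the type introduced by D.~L.~Burkholder \cite{B}. We also use the classical reduction of a Dirac system to a canonical system (see \cite{R}). After this reduction the conformal structure varies with $y$. The new point is that the majorant can be made to follow that structure while increasing pointwise.

Section 2 contains the proof of Theorem~\ref{criterion}. In Section 3 we identify the symbol of $\HH_\lambda$ as a limit of Weyl functions and deduce Theorem~\ref{main}. Section 4 collects some consequences and comments.

\section{Proof of the criterion}

We write $\widehat F(\xi)=\int F(t)e^{i\xi t}dt$. A multiplier has the same norm on $L^p(\R)$ and on its dual. Also, $\|m\|_\infty$ is at most that norm, and $C_p\to1$ as $p\to2$. Hence it suffices to treat $2<p\le3$. We assume this throughout the section, and put
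\[
C=C_p,\qquad b_0=\sin\frac\pi p,\qquad \rho=b_0\tan\frac\pi p .
\]

Let $w=u+iv$, with $u$ and $v$ now real, belong to $C^1([0,Y];\mathcal S(\R))$ and satisfy
\begin{equation}\label{pde}
w_y=iw_t-ikw-i\mu\bar w,\qquad u(\cdot,Y)=v(\cdot,Y).
\end{equation}
The theorem will follow from the estimate
\begin{equation}\label{goal}
\int_\R|v(t,0)|^p\,dt\le C^p\int_\R|u(t,0)|^p\,dt .
\end{equation}
The argument has three steps:
\begin{enumerate}
\item We turn \eqref{pde} into a Cauchy--Riemann system depending on a point $\omega(y)$ of the upper half-plane, and we locate the path of $\omega$.
\item We construct a majorant adapted to each point of this path.
\item We show that the integral of the majorant increases with $y$.
\end{enumerate}

\subsection{Step 1: removing the terms of order zero}

A solution of $N'=-ikN-i\mu\bar N$ on $[0,Y]$ will be called \emph{stationary}. Stationary solutions form a real vector space of dimension two. A continuous argument $\theta$ of a nonzero one satisfies
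\begin{equation}\label{angle}
\theta'=-k-\mu\cos2\theta .
\end{equation}

\begin{lemma}\label{lem-angle}
If $N$ is stationary and $N(y)=1+i$, then $0\le\arg N\le\pi/4$ on $[0,y]$.
\end{lemma}

\begin{proof}
By (H1) the constant $\pi/4$ is a subsolution of \eqref{angle}, and by (H2) the function $\theta_0$ is a supersolution. If $\arg N$ were larger than $\pi/4$ or smaller than $\theta_0$ at some point of $[0,y]$, it would remain so up to $y$. This is impossible, since $\arg N(y)=\pi/4\ge\theta_0(y)$.
\end{proof}

Let $D$ and $E$ be the stationary solutions with $D(0)=(1-iC)/2$ and $E(0)=(1+iC)/2$. Define
\[
x=\im(\bar Dw),\qquad \eta=\im(\bar Ew),\qquad Z=(x,\eta),\qquad \omega=a+ib=-D/E .
\]
At $y=0$ we have
\begin{equation}\label{initial}
x+\eta=v,\qquad x-\eta=Cu,\qquad \omega=\frac{C+i}{C-i}=e^{i\pi/p}.
\end{equation}
For stationary $N$, the equation in \eqref{pde} gives
\[
\partial_y\im(\bar Nw)=\im(\bar N\,iw_t).
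\]
In the same way, $\im(\bar N_1N_2)$ is constant when $N_1$ and $N_2$ are both stationary. In particular $b|E|^2=\im(\bar DE)=C/2$, so $b>0$. From $D=-\omega E$ we obtain
\begin{equation}\label{conf}
x+\omega\eta=b\bar Ew,\qquad x_y+\omega\eta_y=b\bar E\,iw_t=i(x_t+\omega\eta_t).
\end{equation}

Put $\varphi=\pi-2\arg E$, so that $\varphi(0)=\pi/p$. Since $D'E-DE'=2\mu\im(\bar DE)$, and by \eqref{angle},
\begin{equation}\label{path}
\omega'=2\mu b\,e^{i\varphi},\qquad \varphi'=2k-2\mu\cos\varphi .
\end{equation}
Let $y_1$ be the first zero of $\varphi$, or $y_1=Y$ if there is none. To a point $\omega=a+ib$ we associate the quarter disc
\[
Q(\omega)=\{\zeta:\ \im\zeta>0,\ \re\zeta\ge a,\ |\zeta-a|\le b\},
\]
which contains $\omega$.

\begin{lemma}\label{lem-path}
Write $\omega_1=a_1+ib_1=\omega(y_1)$. Then:

(1) On $[0,y_1]$ we have $b'\ge0$ and $\rho a'\ge bb'$.

(2) For $y_1\le y\le Y$ we have $\omega(y)\in Q(\omega_1)$.

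(3) $Z(t,Y)=c(t)(x_*,\eta_*)$, where $c\in\mathcal S(\R)$ is real and $(x_*+a_1\eta_*)\eta_*\le0$.
\end{lemma}

\begin{proof}
(1) By (H1) and \eqref{path}, $0\le\varphi\le\pi/p<\pi/2$ on $[0,y_1]$. Hence $a',b'\ge0$ there, and
\begin{equation}\label{btan}
(b\tan\varphi)'=\frac{2kb}{\cos^2\varphi}-2\mu b\cos\varphi\le0 .
\end{equation}
Therefore $b\tan\varphi\le\rho$, and $bb'=a'b\tan\varphi\le\rho a'$.

\medskip

(2) We may assume $y_1<Y$, so that $\arg E(y_1)=\pi/2$. The stationary solutions
\[
\tilde E=\frac{E}{|E(y_1)|},\qquad \tilde D=\frac{D+a_1E}{b_1|E(y_1)|}
\]
satisfy $\tilde E(y_1)=i$, $\tilde D(y_1)=1$ and $(\omega-a_1)/b_1=-\tilde D/\tilde E$. We must show that the two quantities
\[
\re\big(\tilde D\overline{\tilde E}\big)\qquad\text{and}\qquad|\tilde D|^2-|\tilde E|^2
\]
are nonpositive for $y\ge y_1$. Both vanish at $y_1$. With $\delta(N)=\re N-\im N$, any two stationary solutions satisfy
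\[
\Big(\frac d{dy}+2\mu\Big)\re(N_1\bar N_2)=2\mu\,\delta(N_1)\,\delta(N_2).
\]
So it is enough to check that $\delta(\tilde D)\delta(\tilde E)\le0$ and $\delta(\tilde D)^2\le\delta(\tilde E)^2$ at each $y\ge y_1$.

Fix such a $y$ and take $N$ stationary with $N(y)=1+i$. By Lemma~\ref{lem-angle}, $N=n_1\tilde D+n_2\tilde E$ with $0\le n_2\le n_1$ and $n_1>0$. Since $\delta(N(y))=0$, we have $\delta(\tilde D)=-(n_2/n_1)\delta(\tilde E)$ at $y$. This gives both inequalities.

\medskip

(3) Take $N$ stationary with $N(Y)=1+i$. The assertion on $Z(t,Y)$ holds with $c=u(\cdot,Y)$ and the constants $x_*=\im(\bar DN)$, $\eta_*=\im(\bar EN)$. Evaluating these at $y_1$, as in \eqref{conf}, gives
\[
(x_*+a_1\eta_*)+ib_1\eta_*=b_1\overline{E(y_1)}N(y_1).
\]
Now $\arg E(y_1)\in[\pi/4,\pi/2]$ and $\arg N(y_1)\in[0,\pi/4]$. The right-hand side thus has argument in $[-\pi/2,0]$.
\end{proof}

\subsection{Step 2: an increasing family of majorants}

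For $b\ge b_0$ and $s\in\R$ let
\[
F_b(s)=\frac1b\im(s+ib)^p .
\]
Writing $s=b\cot\gamma$ with $0<\gamma<\pi$, we have
\begin{equation}\label{F}
F_b=b^{p-1}\frac{\sin p\gamma}{\sin^p\gamma},\qquad
F_b'=p\,b^{p-2}\frac{\sin(p-1)\gamma}{\sin^{p-1}\gamma},
\end{equation}
and $F_b''$ is a positive multiple of $\sin(p-2)\gamma>0$. Hence there is a unique point $s_b=b\cot\gamma_b$ at which $F_b'=p$. It is determined by $0<\gamma_b<\pi/(p-1)$ and
\[
b=B(\gamma_b),\qquad B(\gamma)=\Big(\frac{\sin^{p-1}\gamma}{\sin(p-1)\gamma}\Big)^{1/(p-2)} .
\]
The function $B$ is increasing and $B(\pi/p)=b_0$, so $\gamma_b\ge\pi/p$.

By homogeneity, $b\,\partial_bF_b=(p-1)F_b-sF_b'$. Together with \eqref{F} this gives, for $0<\gamma<\pi/(p-1)$,
\begin{equation}\label{dbF}
\partial_bF_b(s)=-q(\gamma)F_b'(s),\qquad q(\gamma)=\frac{\cot\gamma-(p-1)\cot(p-1)\gamma}{p}.
\end{equation}
The next lemma matches the speed of the path in Lemma~\ref{lem-path}(1) with the variation of $F_b$.

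\begin{lemma}\label{lem-q}
The function $q$ is positive and increasing on $(0,\pi/(p-1))$, and $q(\gamma_b)\le b/\rho$ for all $b\ge b_0$.
\end{lemma}

\begin{proof}
We have $q(0+)=0$, and $q'>0$ because $0<\sin(p-1)\gamma<(p-1)\sin\gamma$. Since $B/q=\rho$ at $\gamma=\pi/p$, it remains to prove that $\Psi=(\log(B/q))'$ is nonnegative for $\gamma\ge\pi/p$.

Put $\varepsilon=p-2$, $h=pq$ and $c=\cot\gamma$. Then
\[
c'=-1-c^2,\qquad h'=\varepsilon p+h^2-2ch,\qquad B'/B=c+h/\varepsilon,
\]
and consequently
\[
\Psi=3c+T-S,\qquad\text{where}\quad S=\frac{\varepsilon p}{h},\quad T=\frac{1-\varepsilon}{\varepsilon}\,h .
\]
If $p=3$, then $h=\tan\gamma$ and $\Psi\equiv0$. Assume from now on that $\varepsilon<1$. We have
\[
\Psi'=-3(1+c^2)+(S+T)(S+h-2c).
\]
At a zero of $\Psi$ we may substitute $c=(S-T)/3$, which gives
\[
\Psi'=-3+\frac{5ST+T^2}{3}+h(S+T)=\frac{(1-\varepsilon)(1+2\varepsilon)}3\Big(1+\frac{h^2}{\varepsilon^2}\Big)>0 .
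\]
It therefore suffices to show that $\Psi(\pi/p)\ge0$. At this point $h=pc$, so
\[
\varepsilon c\,\Psi=(2+2\varepsilon)c^2-\varepsilon^2(1+c^2),
\]
and we need $(2+2\varepsilon)\cos^2(\pi/p)\ge\varepsilon^2$. By concavity of the sine on $[0,\pi/6]$,
\[
\cos\frac\pi p=\sin\frac{\pi\varepsilon}{2p}\ge\frac{3\varepsilon}{2p}.
\]
The required inequality follows, because $9(1+\varepsilon)-2p^2=(1-\varepsilon)(1+2\varepsilon)\ge0$.
\end{proof}

We continue $F_b$ to the left of $s_b$ by its tangent line, and then cut it off:
\[
G_b(s)=\begin{cases}F_b(s),&s\ge s_b,\\ F_b(s_b)+p(s-s_b),&s\le s_b,\end{cases}
\qquad
\psi(s)=\begin{cases}+\infty,&s>0,\\-p|s|^{p-1},&s\le0,\end{cases}
\]
\[
\phi_b=\min\{G_b,\psi\}.
\]
The function $G_b$ is $C^1$ and strictly increasing, and it vanishes at $b\cot(\pi/p)>0$. Thus $\phi_b=G_b$ near $0$, and $\phi_b<0$ on $(-\infty,0]$. Moreover, $\phi_b=\psi$ near $-\infty$.

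For $\omega=a+ib$ with $b\ge b_0$, we define
\[
U_\omega(x,\eta)=\eta^p\,\phi_b(X/\eta)\quad(\eta>0),\qquad X=x+a\eta,
\]
and we extend $U_\omega$ to $\R^2$ as an even continuous function. It is homogeneous of degree $p$. It is Lipschitz on bounded sets, uniformly for $\omega$ in compact sets, and
\begin{equation}\label{neg}
U_\omega\le0\qquad\text{where } X\eta\le0 .
\end{equation}
Finally, for $\im\zeta>0$ we introduce the elliptic operator
\[
\Delta_\zeta=\partial_\eta^2-2\re\zeta\,\partial_x\partial_\eta+|\zeta|^2\partial_x^2 .
\]

\begin{lemma}\label{lem-U}
The functions $U_\omega$ have the following properties.

(1) If $\zeta\in Q(\omega)$, then $\Delta_\zeta U_\omega\le0$ in the sense of distributions.

(2) For $\omega_0=e^{i\pi/p}$ we have $2U_{\omega_0}\ge|x+\eta|^p-|x-\eta|^p$.

(3) For each $(x,\eta)$, the function $y\mapsto U_{\omega(y)}(x,\eta)$ is nondecreasing on $[0,y_1]$.
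\end{lemma}

\begin{proof}
(1) In the coordinates $(X,\eta)$,
\[
\Delta_\zeta=\partial_\eta^2-2(\re\zeta-a)\,\partial_X\partial_\eta+|\zeta-a|^2\partial_X^2 ,
\]
where $\re\zeta-a\ge0$ and $|\zeta-a|\le b$. We examine the three pieces $U$ of $U_\omega$ in the half-plane $\eta>0$, with $s=X/\eta$.

The first piece is $U=b^{-1}\im(X+ib\eta)^p$, in the sector where $\gamma=\arg(X+ib\eta)\le\gamma_b$. It satisfies $U_{\eta\eta}+b^2U_{XX}=0$. The derivatives $U_{XX}$ and $U_{X\eta}$ have the signs of $\sin(p-2)\gamma$ and $\cos(p-2)\gamma$. Both are nonnegative, because
\[
(p-2)\gamma\le\frac{p-2}{p-1}\,\pi\le\frac\pi2 .
\]
Hence $\Delta_\zeta U\le0$.

The second piece is $U=A\eta^p+pX\eta^{p-1}$, for $s\le s_b$, where $A=F_b(s_b)-ps_b$. Here $U_{XX}=0$, $U_{X\eta}>0$, and
\[
U_{\eta\eta}=p(p-1)\eta^{p-2}\big(A+(p-2)s\big).
\]
The equation satisfied by the first piece reads
\[
(s^2+b^2)F_b''-2(p-1)sF_b'+p(p-1)F_b=0 .
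\]
At $s=s_b$ it shows that $A+(p-2)s_b\le0$. So $U_{\eta\eta}\le0$, and again $\Delta_\zeta U\le0$.

The third piece is $U=-p|X|^{p-1}\eta$, for $X<0$. Here $U_{\eta\eta}=0$, $U_{X\eta}>0$ and $U_{XX}\le0$, so $\Delta_\zeta U\le0$.

The first two pieces join in a $C^1$ manner, and the minimum of two supersolutions is a supersolution. This proves the claim for $\eta>0$, and by evenness for $\eta<0$. Near the half-line $\eta=0$, $X>0$, the function $U_\omega$ equals $b^{-1}\im(X+ib\eta)^p$ on one side and $pX^{p-1}\eta$ on the other. These also join in a $C^1$ manner, and the same is true along the opposite half-line. The origin is removable because $U_\omega$ is Lipschitz.

\medskip

(2) We may take $\eta=1$. Put $s=x+\cos(\pi/p)$ and
\[
g(x)=\tfrac12\big(|x+1|^p-|x-1|^p\big),\qquad f(x)=b_0^{-1}\im(x+\omega_0)^p .
\]
Since $s_{b_0}=\cos(\pi/p)$, we have $G_{b_0}(s)=f(x)$ for $x\ge0$ and $G_{b_0}(s)=px$ for $x\le0$. For $x>0$,
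\begin{equation}\label{inv}
g(x)=x^pg(1/x),\qquad f(x)=x^pf(1/x),
\end{equation}
where the second identity uses $\omega_0^p=-1$.

On $[0,1]$, the function $g''$ is nonnegative and increasing, and $g(0)=0$, $g'(0)=p$. So $g(x)\ge px$ there. By \eqref{inv}, $g(x)\ge\max\{px,px^{p-1}\}$ for all $x\ge0$. As $g$ is odd, and $|s|\le|x|$ when $s\le0$, this gives $g(x)\le\phi_{b_0}(s)$ for $x\le0$.

For $x\ge0$, by \eqref{inv} it is enough to prove $f\ge g$ on $[0,1]$. The derivative $f'''$ has the sign of $\sin(p-3)\gamma\le0$, so $(f-g)''$ is decreasing on $[0,1]$. Since $f-g$ and its derivative vanish at $0$,
\[
\frac{f(x)-g(x)}{x^2}=\int_0^1(1-\tau)(f-g)''(\tau x)\,d\tau\ge f(1)-g(1).
\]
With $\alpha=\pi/2p$ we have $f(1)/g(1)=\cos^{p-1}\alpha/\cos(p-1)\alpha$. This is at least $1$ by concavity of $\log\cos$.

\medskip

(3) Again take $\eta=1$. By Lemma~\ref{lem-path}(1), $a$ and $b$ are nondecreasing, so $b\ge b_0$ and $\psi(x+a)$ is nondecreasing. Next let $s=x+a=b\cot\gamma$. By \eqref{dbF} and the identity $F_b'(s_b)=p$,
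\[
\frac d{dy}G_b(x+a)=G_b'(s)\,\big(a'-q(\min\{\gamma,\gamma_b\})\,b'\big).
\]
By Lemma~\ref{lem-q} and Lemma~\ref{lem-path}(1), this is at least $G_b'(s)(a'-bb'/\rho)\ge0$.
\end{proof}

\subsection{Step 3: monotonicity and end of the proof of Theorem~\ref{criterion}}

We let the majorant follow the path up to $y_1$, and keep it fixed afterwards:
\[
U^y=U_{\omega(\min\{y,y_1\})},\qquad I(y)=\int_\R U^y(Z(t,y))\,dt .
\]
By Lemmas~\ref{lem-path} and~\ref{lem-U}, $U^y$ is nondecreasing in $y$ and $\Delta_{\omega(y)}U^y\le0$ for every $y\in[0,Y]$.

\begin{lemma}\label{lem-I}
$I(0)\le I(Y)$.
\end{lemma}

\begin{proof}
Fix $y_0\in[0,Y)$ and put $\zeta=\omega(y_0)$. Let $V$ be the convolution of $U^{y_0}$ with a nonnegative mollifier supported in the unit disc. Then $V$ is smooth and $\Delta_\zeta V\le0$. Define
\[
P_1=V_\eta-\re\zeta\,V_x,\qquad P_2=\re\zeta\,V_\eta-|\zeta|^2V_x,
\]
\[
K(y)=\int_\R\big(P_1(Z)\,x_t+P_2(Z)\,\eta_t\big)(t,y)\,dt .
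\]
The second identity in \eqref{conf} is equivalent to
\begin{equation}\label{real}
b\,x_y=-a\,x_t-|\omega|^2\eta_t,\qquad b\,\eta_y=x_t+a\,\eta_t .
\end{equation}
Hence, at every height $y$, the Jacobian of $Z$ is nonnegative:
\[
x_t\eta_y-x_y\eta_t=|x_t+\omega\eta_t|^2/b\ge0 .
\]
Since $\partial_\eta P_1-\partial_xP_2=\Delta_\zeta V$, an integration by parts in $t$ gives
\[
K'(y)=\int_\R(\Delta_\zeta V)(Z)\,(x_t\eta_y-x_y\eta_t)\,dt\le0 .
\]
By Lemma~\ref{lem-path}(3), the integrand of $K(Y)$ is the $t$-derivative of a function of $c(t)$. Therefore $K(Y)=0$, and $K\ge0$ on $[0,Y]$.

We now use \eqref{real} once more, replacing $\omega(y)$ by $\zeta$ at the cost of an error $O(y-y_0)$. For $y\ge y_0$,
\[
\int_\R\nabla V(Z)\cdot Z_y\,dt\ge\frac{K(y)}{\im\zeta}-M(y-y_0)\ge-M(y-y_0).
\]
The constant $M$ does not depend on $y_0$ or on the mollifier. Indeed, $Z$ is bounded, $Z_t$ is bounded in $L^1(dt)$, $\omega$ is $C^1$ with $b$ bounded below, and the functions $U^y$ are uniformly Lipschitz on bounded sets.

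Integrate in $y$ and remove the mollifier by dominated convergence. Since $U^y\ge U^{y_0}$, we find
\[
I(y)-I(y_0)\ge\int_\R\big[U^{y_0}(Z(t,y))-U^{y_0}(Z(t,y_0))\big]dt\ge-\frac M2(y-y_0)^2 .
\]
Summing over partitions of $[0,Y]$ whose mesh tends to zero proves the lemma.
\end{proof}

By Lemma~\ref{lem-path}(3) and \eqref{neg}, $I(Y)\le0$. By \eqref{initial} and Lemma~\ref{lem-U}(2),
\[
\int_\R\big(|v(t,0)|^p-C^p|u(t,0)|^p\big)dt\le2I(0)\le2I(Y)\le0 .
\]
This is \eqref{goal}.

We return to the solution of \eqref{dirac}. It satisfies $(\im v\bar u)'=-\xi(|u|^2+|v|^2)$, and $\im v\bar u=0$ at $y=Y$. So $u(0;\xi)\ne0$ for $\xi\ne0$. For $\xi=0$ the same follows from Lemma~\ref{lem-angle}. The solution is smooth in $\xi$, and it is replaced by its conjugate when $\xi$ changes sign.

Let $F$ be real with $\widehat F\in C_c^\infty(\R)$. Then the pair
\[
\frac1{2\pi}\int_\R\frac{\widehat F(\xi)}{u(0;\xi)}\,\big(u(y;\xi),v(y;\xi)\big)\,e^{-i\xi t}\,d\xi
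\]
is real, and it gives the real and imaginary parts of a solution of \eqref{pde} in $C^1([0,Y];\mathcal S(\R))$. Its values at $y=0$ are $F$ and $T_mF$, where $T_m$ is the operator with multiplier $m$. Thus \eqref{goal} says that $\|T_mF\|_p\le C_p\|F\|_p$.

For complex $F$, we apply this to $\re(e^{i\alpha}F)$ and average the $p$-th powers over $\alpha$. The theorem follows by density. \qed

\section{Proof of Theorem \ref{main}}

On $L^2(\R_+,r^{2\lambda}dr)$, the operator $\HH_\lambda$ multiplies the Mellin transform $\int_0^\infty f(r)r^{z-1}dr$, $\re z=d/2$, by
\begin{equation}\label{symbol}
M(z)=\frac{\Gamma\big(\frac{z+1}2\big)\,\Gamma\big(\frac{d-z}2\big)}{\Gamma\big(\frac z2\big)\,\Gamma\big(\frac{d+1-z}2\big)} ;
\end{equation}
see \cite[Lemma 3.3 and (3.11)]{BO}. The function $M$ is holomorphic in the strip $0<\re z<d$ and, by Stirling's formula, bounded on its closed substrips. Put
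\[
\sigma=\frac{d+\beta}{p}\in\Big(0,\frac d2\Big].
\]
For $f\in C_c^\infty(0,\infty)$ we may move the line of integration in the inversion formula to $\re z=\sigma$. The map $f\mapsto e^{\sigma t}f(e^t)$ is an isometry from $L^p(\R_+,r^{2\lambda+\beta}dr)$ onto $L^p(\R)$. Therefore the best constant in Theorem~\ref{main} is the norm of $M(\sigma+i\xi)$ as a multiplier on $L^p(\R)$.

We shall use two standard facts: multiplier norms are invariant under dilations, and they are lower semicontinuous under bounded convergence almost everywhere. Stirling's formula gives $M(\sigma+iR\xi)\to i\operatorname{sgn}\xi$ as $R\to\infty$. By Pichorides' theorem, the norm is therefore at least $C_p$.

For the upper bound we take
\[
\mu(y)=\frac{\lambda}{\cos y},\qquad k=\sigma-\frac d2,\qquad 0<Y<\frac\pi2 .
\]
This choice comes from writing the generalized Cauchy--Riemann equations of \cite{MS} in polar coordinates. Condition (H1) holds because $\sigma\le d/2$. Condition (H2) holds with $\theta_0(y)=y/2$, since
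\[
-k-\mu\cos2\theta_0=\tfrac12-\sigma<\tfrac12 .
\]
By Theorem~\ref{criterion}, the corresponding Weyl functions $m_Y$ have multiplier norm at most $C_p$. In particular they are uniformly bounded. The proof is thus completed by the following lemma.

\begin{lemma}
For every $\xi\ne0$ we have $m_Y(\xi)\to M(\sigma+i\xi)$ as $Y\to\pi/2$.
\end{lemma}

\begin{proof}
Put $\kappa=k+i\xi$, $\vartheta=\pi/2-y$ and $\tau(\vartheta)=\tan^\lambda(\vartheta/2)$. From now on, primes denote derivatives in $\vartheta$, so that $\tau'/\tau=\mu$. The substitution
\[
u+v=\tau\Phi,\qquad u-v=\tau\Phi'/\kappa
\]
turns the differential equations in \eqref{dirac} into
\begin{equation}\label{hyp}
(\tau^2\Phi')'+\kappa^2\tau^2\Phi=0 .
\end{equation}
Up to a constant factor, the solution of \eqref{dirac} corresponds to the solution $\Phi_Y$ with $\Phi_Y=1$ and $\Phi_Y'=0$ at $\vartheta_Y=\pi/2-Y$.

In the variable $\sin^2(\vartheta/2)$, equation \eqref{hyp} is hypergeometric, and it has the solution
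\[
\Phi(\vartheta)={}_2F_1\big(\kappa,-\kappa;\tfrac d2;\sin^2\tfrac\vartheta2\big),\qquad\Phi(0)=1,\quad\Phi'(0)=0 .
\]
Since $\tau$ is increasing, the difference $R=\Phi_Y-\Phi$ satisfies
\[
|R'(\vartheta)|\le|R'(\vartheta_Y)|+|\kappa|^2\int_{\vartheta_Y}^\vartheta|R| .
\]
Both $R(\vartheta_Y)$ and $R'(\vartheta_Y)$ tend to $0$. By Gronwall's inequality, so do $R(\pi/2)$ and $R'(\pi/2)$.

Comparing power series, we find that at $\vartheta=\pi/2$
\[
\Phi-\frac{\Phi'}\kappa={}_2F_1\big(\kappa,1-\kappa;\tfrac d2;\tfrac12\big),\qquad
\Phi+\frac{\Phi'}\kappa={}_2F_1\big(\kappa+1,-\kappa;\tfrac d2;\tfrac12\big).
\]
These values are given by the classical formula \cite[15.4.30]{DLMF}
\[
{}_2F_1\big(\alpha,1-\alpha;c;\tfrac12\big)=\frac{2^{1-c}\sqrt\pi\,\Gamma(c)}{\Gamma\big(\frac{c+\alpha}2\big)\Gamma\big(\frac{c-\alpha+1}2\big)} .
\]
Since $d/2+\kappa=\sigma+i\xi$, the second value is not zero, and the quotient of the first by the second is $M(\sigma+i\xi)$. This quotient is the limit of $m_Y(\xi)$.
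\end{proof}

\section{Examples and further remarks}

Corollary~\ref{cor} gives a sharp reverse inequality below $p=2$. By \eqref{symbol}, $M(z)M(d-z)=1$. Hence the multiplier $1/M(d/p+i\xi)$ is the reflection of $M(d/p'+i\xi)$, and it has norm $C_p$ when $p'\ge2$. Consequently,
\[
\|f\|_{L^p(\R_+,r^{2\lambda}dr)}\le\tan\frac\pi{2p}\;\|\HH_\lambda f\|_{L^p(\R_+,r^{2\lambda}dr)},\qquad1<p\le2,
\]
and the constant is optimal.

The weights in Theorem~\ref{main} also cover Hankel transplantation between consecutive orders. Let $\mathbb H_\nu$ be the Hankel transform with kernel $\sqrt{rs}\,J_\nu(rs)$. For $\nu=\lambda-\frac12$ we have $\mathbb H_{\nu+1}\mathbb H_\nu f=r^\lambda\HH_\lambda(r^{-\lambda}f)$. The choice $\beta=\lambda(p-2)$ shows that $\mathbb H_{\nu+1}\mathbb H_\nu$ has norm $\cot(\pi/2p)$ on $L^p(\R_+,dr)$ for all $\nu>-\frac12$ and $2\le p\le3$.

Letting $\lambda\to\infty$ gives a further example. For $0<\re z<1$ we have $M(dz)\to\sqrt{z/(1-z)}$. On the line $\re z=1/p$, this is the symbol of the Riesz transform
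\[
-\partial_t\,(-\partial_t^2-\partial_t)^{-1/2}\qquad\text{on } L^p(\R,e^tdt).
\]
By Corollary~\ref{cor} and the two facts on multipliers used in Section 3, this operator has norm $\cot(\pi/2p)$ for every $p\ge2$.

Comparing Corollary~\ref{cor} with the strict lower bounds of \cite{BO2,DP}, we see that for every $p>2$ and $n\ge2$, no sequence of radial functions is extremizing for the Riesz vector on $L^p(\R^n)$. This was previously known for $p\ge3$ \cite[Section 8.3]{BO2}.

Finally, we indicate where the argument stops. For $1<p<2$ and $\beta=0$ one has $k=d(1/p-1/2)>0$. Then (H1) fails, and we lose both Lemma~\ref{lem-angle} and the monotonicity in \eqref{btan}. The best upper bounds we know of in that case are those of \cite[Theorem 1.3]{BO}.

\end{document}
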